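# The Volterra–Wishart model: an exact existence criterion and the full solution of Merton's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichinger and Desmettre solved Merton's problem in the Volterra–Wishart model for powers $0<\gamma<1$ and bounded strategies, assuming that a positive definite covariance process exists. For completely monotone kernels and at least two assets, we give a necessary and sufficient condition for a positive semidefinite solution to exist. The condition fails for every singular kernel, whatever the drift or input curve. Wherever the model exists, we solve Merton's problem for all powers $\gamma<1$, all strategies and all horizons. For singular kernels we show that the Aichinger–Desmettre formulas hold in the positive-part truncation of the model, up to an error exponentially small in the inverse squared volatility of volatility.

## 1. Setting and results

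### 1.1 The model

We write $\succeq$ for the semidefinite order, $\langle x,y\rangle=\operatorname{tr}(x^\top y)$, $|\cdot|$ for the Frobenius norm and $*$ for convolution on $\mathbb R_+$.

Fix a scalar kernel $K\in L^2_{\rm loc}(\mathbb R_+)$ and $d\times d$ matrices $M,Q$ with $a:=Q^\top Q\ne0$. Let $g$ be a continuous symmetric matrix function with $g(0)\succ0$. The Volterra–Wishart equation is
$$
\Sigma_t=g(t)+\int_0^tK(t-s)\big[(M\Sigma_s+\Sigma_sM^\top)ds+dN_s\big],\qquad dN=\sqrt\Sigma\,dW\,Q+Q^\top dW^\top\sqrt\Sigma, \tag{1}
$$
where $W$ is a $d\times d$ Brownian matrix. A *solution on $[0,T]$* is a continuous weak solution with $\Sigma_t\succeq0$ for all $t\le T$. The model of [AD] has
$$
g(t)=\Sigma_0+b\int_0^tK(s)\,ds,\qquad \Sigma_0\succ0,\quad b\succeq0. \tag{2}
$$

Let $v,\rho\in\mathbb R^d$ with $|\rho|\le1$. Put $B=W\rho+\sqrt{1-|\rho|^2}\,B^\perp$, where $B^\perp$ is a Brownian motion independent of $W$. A *strategy* is any progressively measurable $\pi$ with $\int_0^T\pi^\top\Sigma\pi\,dt<\infty$ a.s. Its wealth satisfies
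$$
dX^\pi/X^\pi=(r_t+\pi^\top\Sigma v)\,dt+\pi^\top\sqrt\Sigma\,dB,\qquad X_0>0,
$$
with $r$ deterministic and locally integrable. For $\gamma<1$, $\gamma\neq0$, put $U(x)=x^\gamma/\gamma$ and $\mathcal V(T)=\sup_\pi\mathbb E\,U(X_T^\pi)$.

With $q=\gamma/(1-\gamma)$, consider the equation for symmetric matrices
$$
\psi=K*f(\psi),\qquad f(x)=xM+M^\top x+2xax+\tfrac q2(v+2xQ^\top\rho)(v+2xQ^\top\rho)^\top. \tag{3}
$$
It has a unique maximal continuous solution on an interval $[0,T_{\max})$, and this solution is unbounded if $T_{\max}<\infty$ [GLS, Ch. 12]. For $T<T_{\max}$ put $\Phi(T)=\int_0^T\langle f(\psi(T-t)),g(t)\rangle dt$ and
$$
\pi_t^*=\frac{v+2\psi(T-t)Q^\top\rho}{1-\gamma},\qquad \mathcal V_0(T)=U(X_0)\exp\Big(\gamma\int_0^Tr_t\,dt+\Phi(T)\Big). \tag{4}
$$

Most of our results use the following assumption.

**(CM)** $K$ is completely monotone on $(0,\infty)$ and not identically zero.

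It covers fractional, gamma and shifted fractional kernels, and positive sums of exponentials. Put $k=K(0+)\in(0,\infty]$. Under (CM) there is a measure $L=k^{-1}\delta_0+\ell(t)dt$ with $K*L=1$, where $\ell$ is locally integrable and completely monotone [GLS, Ch. 5, Thm 5.4]. We write $G=L*g$.

### 1.2 Previous results

*Merton's problem.* The main theorem of [AD] states that $\pi^*$ is optimal among bounded strategies, with value $\mathcal V_0(T)$. It assumes (2), $0<\gamma<1$, a positive *definite* solution on $[0,T_{\rm pos})$, and $T<T_{\max}\wedge T_{\rm pos}$. It does not show that $T_{\rm pos}>0$. The case $K=1$ is treated in [BL] and the case $d=1$ in [HW]. The recent extensions [Gn, DG] concern vector-valued variance processes.

*Existence.* The best results I know are those of Abi Jaber, Alfonsi and Szulda [AAS] and Günther and Overbeck [GO]. For a class of bounded kernels, including the bounded completely monotone ones, they show that
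$$b\succeq(d-1)K(0)\,a$$
is sufficient in the model (2). The authors of [AAS] note that unbounded kernels "seem to be ruled out". Those of [GO] stress that these restrictions should be understood as sufficient rather than necessary. Necessary conditions are known for $K=1$ [CFMT, GMM].

For $d=1$, Friesen, Gerhold and Wiedermann [FGW] prove that the rough square-root process hits zero with positive probability. For regular kernels they give a sufficient Feller condition in terms of $b+\ell(T)\Sigma_0$. Squares of Gaussian Volterra processes [AJ] are also called Volterra–Wishart processes, but they form a different model.

### 1.3 New results

**Theorem 1.** *Assume (CM), $d\ge2$ and $T>0$. Equation (1) has a solution on $[0,T]$ if and only if*
$$
k<\infty\quad\text{and}\quad t\mapsto G(t)-(d-1)k\,t\,a\ \text{ is nondecreasing on }[0,T]. \tag{5}
$$

For the curve (2) we have $G(t)=\Sigma_0/k+\int_0^t(b+\ell(s)\Sigma_0)ds$. Since $\ell$ is nonincreasing, (5) becomes
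$$
k<\infty\quad\text{and}\quad b+\ell(T)\Sigma_0\succeq(d-1)k\,a. \tag{6}
$$

This has three consequences.

* For $d\ge2$ and every singular completely monotone kernel, $T_{\rm pos}=0$. In particular, the hypothesis of [AD] is never satisfied for fractional kernels with Hurst index $H<1/2$.
* The condition of [AAS, GO] is not necessary.
* The model can have a finite deterministic lifetime. For $K(t)=(1+e^{-2t})/2$ we have $k=1$ and $\ell(t)=e^{-t}$. With $b=0$, $Q=I$ and $\Sigma_0=sI$, a solution exists exactly when $T\le\log(s/(d-1))$.

**Theorem 2.** *Let $d\ge1$, $\gamma<1$, $\gamma\ne0$, and let $\Sigma$ be any solution on $[0,T]$.*

*(a) If $T<T_{\max}$, then $\mathcal V(T)=\mathcal V_0(T)$. A strategy $\pi$ is optimal if and only if $\Sigma(\pi-\pi^*)=0$ holds $dt\otimes d\mathbb P$-a.e.*

*Under (CM) the following also hold.*

*(b) If $\gamma<0$, then $T_{\max}=\infty$.*

*(c) If $0<\gamma<1$ and $T\ge T_{\max}$, then $\mathcal V(T)=+\infty$.*

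*(d) Let $0<\gamma<1$. If $f(P)\preceq\ell(\infty)P$ for some $P\succeq0$, then $T_{\max}=\infty$. For invertible $Q$ this condition is also necessary.*

Part (a) contains the theorem of [AD]. It allows negative powers, unbounded strategies and singular covariance matrices. The last point matters even for $K=1$. If $\Sigma=WW^\top$ with $W_0$ invertible, then $\det W$ can change sign arbitrarily soon, so $T_{\rm pos}=0$ although the model exists for all time.

For singular kernels and $d\geq 2$, Theorem 1 shows that the model must be modified. We use the positive part $Y^+$ of a symmetric matrix $Y$. For $\sigma>0$, the *truncated model* is
$$
Y=g+K*\big[(MY+YM^\top)dt+dN\big],\qquad\Sigma=Y^+,
$$
with $Q$ replaced by $\sigma Q$ in $N$, (3) and (4). Its coefficients are continuous with linear growth. For the curve (2) and fractional kernels it therefore has a global continuous weak solution [ALP, Thm 3.4].

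**Theorem 3.** *Assume (CM) and (2), and fix $T>0$ and $\gamma<1$, $\gamma\ne0$. There are $C,\kappa,\sigma_0>0$ such that, for $\sigma\le\sigma_0$, we have $T<T_{\max}$ and every continuous solution of the truncated model satisfies*
$$
|\mathcal V(T)-\mathcal V_0(T)|+|\mathcal V(T)-\mathbb E\,U(X_T^{\pi^*})|\le Ce^{-\kappa/\sigma^2}.
$$

## 2. Preliminaries

We use associativity of stochastic convolutions [ALP, Lemma 2.1] freely. We also use the Volterra–Gronwall inequality: if $u\ge0$ is bounded and $u\le\alpha+CK^2*u$ on $[0,T]$, then $u\le C'\alpha$, where $C'$ depends only on $C,K,T$.

The covariations of $N$ are
$$
d[N^{ij},N^{mn}]=(\Sigma^{im}a^{jn}+\Sigma^{in}a^{jm}+\Sigma^{jm}a^{in}+\Sigma^{jn}a^{im})\,dt. \tag{7}
$$

The first lemma follows the argument of [ALP, Lemma 7.3].

**Lemma 4.** *Let $\Sigma$ be a solution on $[0,T]$. Let $A$ and $p$ be bounded progressively measurable matrix and vector processes, and put*
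$$\Lambda=\int\operatorname{tr}(A\sqrt\Sigma\,dW)+\int p^\top\sqrt\Sigma\,dB^\perp.$$
*Then $\mathcal E(\Lambda)$ is a martingale on $[0,T]$. Under $\mathcal E(\Lambda)_T\cdot\mathbb P$, the process $\Sigma$ solves (1) with $M+Q^\top A_t$ in place of $M$, and its moments of every order are bounded on $[0,T]$.*

*Proof.* Consider a continuous solution of any equation $Y=g+K*dZ$, where the drift and diffusion coefficients of $Z$ are bounded by $C(1+|Y|)$. Let $\tau$ be the exit time of $Y$ from a ball, and let $m\ge2$. By the Burkholder–Davis–Gundy (BDG) and Minkowski inequalities, $u(t)=\|Y_t1_{t<\tau}\|_m^2$ satisfies $u\le C'+C'K^2*u$. Letting the ball grow, we bound $\sup_t\|Y_t\|_m$ in terms of $C,m,g,K,T$ only.

Now let $\tau_n=\inf\{t:\int_0^t|\Sigma_s|ds\ge n\}$. By Novikov's criterion, $\mathbb P_n=\mathcal E(\Lambda)_{T\wedge\tau_n}\cdot\mathbb P$ is a probability measure. By Girsanov's theorem, under $\mathbb P_n$ the matrix $M$ becomes $M+Q^\top A_t1_{t\le\tau_n}$. The moment bound gives $\mathbb P_n(\tau_n\le T)\le C/n$. Hence
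$$\mathbb E\,\mathcal E(\Lambda)_T\ge\mathbb P_n(\tau_n>T)\to1.$$
The remaining claims follow from Girsanov's theorem and the same moment bound. ∎

For the rest of this section assume (CM). For $c>0$ define $K_c$ by $K_c+cK*K_c=K$. The function $cK_c$ is the resolvent of $cK$ and is completely monotone [GLS, Ch. 5, Thm 3.1]. Thus $K_c$ is nonincreasing and $0<K_c\le K$. Convolving its equation with $L$ gives
$$
1-c\int_0^tK_c(s)\,ds=(K_c*L)(t)\ge0. \tag{8}
$$
So $c\int_0^\infty K_c\le1$ and $K_c(t)\le1/(ct)$. Convolution with $\delta_0-cK_c$ gives the variation of constants formula
$$
Y=\phi+K*(-cY\,dt+dZ)\quad\Longrightarrow\quad Y=\phi-cK_c*\phi+K_c*dZ. \tag{9}
$$

**Lemma 5.** *Put $\nu_c=\int_0^\infty K_c^2<\infty$. As $c\to\infty$:*

*(i) $(cK_c*\phi)(t)\to\phi(t)$ for continuous $\phi$ and $t>0$;*

*(ii) $\liminf 2c\nu_c\ge k$, and $\int_\delta^\infty K_c^2=o(\nu_c)$ for each $\delta>0$.*

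*Proof.* The subprobability measures $cK_c(t)dt$ have Laplace transforms $c\hat K/(1+c\hat K)\to1$. They therefore converge weakly to $\delta_0$, which gives (i).

By Cauchy–Schwarz, $\hat K_c(z)^2\le\nu_c/(2z)$. Taking $z=\theta c$ gives
$$
2c\nu_c\ge4\theta\Big(\frac{c\hat K(\theta c)}{1+c\hat K(\theta c)}\Big)^2,\qquad\text{where } c\hat K(\theta c)\to k/\theta .
$$
If $k<\infty$, choose $\theta=k$, and the right side tends to $k$. If $k=\infty$, it tends to $4\theta$ for arbitrary $\theta$. Finally, $\int_\delta^\infty K_c^2\le1/(c^2\delta)=o(\nu_c)$. ∎

**Lemma 6.** *On a compact interval $[0,T]$, let $A$ be a continuous matrix function and $h$ a bounded measurable symmetric one. Suppose $u_0\succeq0$ and $h+\ell(\infty)u_0\succeq0$. Then the solution of $u=u_0+K*(A^\top u+uA+h)$ satisfies $u\succeq0$.*

*Proof.* Add $\eta I$ to both $u_0$ and $h$, with $\eta>0$. By continuous dependence it suffices to show that the new solution is positive definite.

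Otherwise there is a first time $t>0$ and a unit vector $e$ with $u(t)e=0$. Put $z=e^\top ue$ and $\beta=2e^\top uAe$. Then $z\ge0$ on $[0,t]$ and $z(t)=\beta(t)=0$. By (8), (9) and $L\ge\ell(\infty)ds$,
$$
z=z(0)\,K_c*L+K_c*(cz+\beta+e^\top he)\ge K_c*(\beta+\eta)\quad\text{on }(0,t].
$$
Evaluate at $t$, multiply by $c$ and let $c\to\infty$. Lemma 5(i) gives $0\ge\eta$, a contradiction. ∎

## 3. Proof of Theorem 1: necessity

The idea is to add mean reversion of strength $c$ in one direction by an equivalent change of measure. The variance in that direction then has order $1/c$, while the squared covariances with the other directions have order $\nu_c$. Positive semidefiniteness forces the first quantity to dominate the second. In the scalar case, varying the mean reversion is used in [CT] to describe admissible initial data.

Let $\Sigma$ be a solution on $[0,T]$ and fix $e$ with $e^\top ae=1$. Choose an invertible $R$ with first column $e$ and $R^\top aR=\operatorname{diag}(1,a_2)$. By polar decomposition and a rotation of $W$, the process $R^\top\Sigma R$ solves (1) with data $R^\top gR$, $R^\top MR^{-\top}$ and $QR$. So we may assume that $e$ is the first basis vector and $a=\operatorname{diag}(1,a_2)$. Write
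$$
\Sigma=\begin{pmatrix}x&y^\top\\y&S\end{pmatrix},\qquad M=\begin{pmatrix}M_{11}&M_{12}\\m&M_{22}\end{pmatrix},
$$
where $S$ has size $(d-1)\times(d-1)$.

**Step 1: fast mean reversion.** Let $\lambda_t$ be a bounded progressively measurable scalar process that does not depend on $c$. Put $D_t=M_{22}+\lambda_ta_2$. Lemma 4 lets us add to $M$ any process $a\hat A_t$ with $\hat A$ bounded. So there is $\mathbb P_c\sim\mathbb P$ under which $M$ is replaced by
$$\begin{pmatrix}-c&0\\m&D_t\end{pmatrix}.$$
Let $N^x,N^y,N^S$ be the blocks of the martingale part under $\mathbb P_c$. By (9),
$$
\begin{aligned}
x&=g_{11}-2cK_{2c}*g_{11}+K_{2c}*dN^x,\\
y&=g_{21}-cK_c*g_{21}+K_c*(mx+Dy)+K_c*dN^y,\\
S&=g_{22}+K*\big[(my^\top+ym^\top+DS+SD^\top)dt+dN^S\big].
\end{aligned} \tag{10}
$$
By (7), $d[N^y]=V\,dt$ with $V=S+xa_2\succeq S$.

Below, norms are taken in $L^p(\mathbb P_c)$. Constants may depend on the bound for $\lambda$, but never on $c$.

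Since $K_c\le K$ and $c\int K_c\le1$, the function $u(t)=\|\Sigma_t\|_2^2$ satisfies $u\le C+CK^2*u$. The equation for $S$ does not contain $c$, and translation is continuous in $L^2$. Therefore
$$
\sup_{c,t}\|\Sigma_t\|_2<\infty,\qquad \omega(\delta):=\sup_c\sup_{|t-s|\le\delta}\|S_t-S_s\|_2\to0\quad(\delta\to0). \tag{11}
$$

By (8) and (10), $\int_0^t\mathbb E_cx_u\,du=(K_{2c}*G_{11})(t)$. Lemma 5(i) yields
$$
\lim_{c\to\infty}2c\int_s^t\mathbb E_cx_u\,du=G_{11}(t)-G_{11}(s),\qquad0<s<t\le T. \tag{12}
$$
Hence $e^\top Ge$ is nondecreasing. This holds whenever $Qe\neq0$, and such $e$ are dense, so $G$ is nondecreasing.

We also have $\int_0^T\mathbb E_cx_u\,du=O(1/c)$. Since $|y|^2\le x\operatorname{tr}S$, Cauchy–Schwarz gives
$$
\int_0^T\mathbb E_c|y_u|\,du\to0. \tag{13}
$$

**Step 2: a lower bound for $x$.** For $\varepsilon>0$ define the regularized rank
$$\operatorname{rk}_\varepsilon(S)=\operatorname{tr}\big(S(S+\varepsilon I)^{-1}\big).$$
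It is nondecreasing and Lipschitz on the positive semidefinite cone. Put $H=(V+\varepsilon I)^{-1}$. For $0<\delta\le t$ set
$$
w=\int_{t-\delta}^tK_c(t-u)H_u\,dN_u^y,\qquad J=\int_{t-\delta}^tK_c(t-u)^2\,\mathbb E_c\operatorname{rk}_\varepsilon(V_u)\,du.
$$
Since $HVH\preceq I/\varepsilon$, we have $\mathbb E_cw=0$ and $\|w\|_4\le C\sqrt{\nu_c}$. Constants now depend on $\varepsilon$, but not on $t$ or $\delta$.

Testing $\Sigma_t\succeq0$ against the vector $(1,-w)$ gives
$$x_t\ge2w^\top y_t-w^\top S_tw.$$
We estimate the expectations of the two terms.

In the formula (10) for $y_t$, the deterministic part is orthogonal to $w$, and the drift part has $L^2$ norm at most $C/c$. The Itô isometry therefore gives
$$
\mathbb E_c[w^\top y_t]\ge J-C\sqrt{\nu_c}/c.
$$

For the quadratic term, replace $S_t$ by $S_{t-\delta}$, apply the conditional Itô isometry, and then replace $S_{t-\delta}$ by $S_u$. By (11), each replacement costs at most $C\omega(\delta)\nu_c$. Moreover,
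$$\operatorname{tr}(SHVH)\le\operatorname{tr}(VHVH)\le\operatorname{rk}_\varepsilon(V).$$
Thus $\mathbb E_c[w^\top S_tw]\le J+C\omega(\delta)\nu_c$, and
$$
\mathbb E_cx_t\ge J-C\omega(\delta)\nu_c-C\sqrt{\nu_c}/c.
$$

For $T_1\le T$ put
$$\mu=\liminf_{c\to\infty}\ \inf_{u\le T_1}\mathbb E_c\operatorname{rk}_\varepsilon(S_u).$$
Divide the last inequality by $\nu_c$, and use $V\succeq S$ and Lemma 5(ii). Letting $c\to\infty$ and then $\delta\to0$ gives
$$\liminf_{c\to\infty}\ \inf_{s\le t\le T_1}\mathbb E_cx_t/\nu_c\ge\mu\qquad\text{for every }s\in(0,T_1).$$
If $\mu>0$, then (12) and Lemma 5(ii) imply
$$
G_{11}(t)-G_{11}(s)\ge k\mu\,(t-s),\qquad0<s<t\le T_1. \tag{14}
$$

**Step 3: the kernel is bounded.** Take $\lambda=0$ and $\varepsilon=1$. Since $d\ge2$ and $S_0\succ0$, (11) gives
$$\mu\ge\operatorname{rk}_1(S_0)-C\omega(T_1)>0$$
for small $T_1$. The left side of (14) is finite, so $k<\infty$.

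**Step 4: the constant $d-1$.** We now choose $\lambda$ so that $S$ has full rank with high probability. Let $F(S)=\operatorname{tr}S^{-1}$, with $F=\infty$ on singular matrices. For $n>F(S_0)$ put
$$
\tau=\inf\{t:F(S_t)\ge n\},\qquad\lambda_t=\tfrac k2(d+2)F(S_t)1_{t<\tau}.
$$
Convolving the last line of (10) with $L$ gives $S/k+\ell*S=Z$, where
$$
Z=G_{22}+\int(my^\top+ym^\top+DS+SD^\top)\,dt+N^S.
$$
By Step 1, $G_{22}$ is nondecreasing, so $Z$ is a continuous semimartingale. Write $F_t=F(S_t)$. We claim that, for $t\le\tau\wedge T$,
$$
\frac{F_t}k\le\frac{F_0}k+2\int_0^t\ell(u)F_u\,du-\int_0^t\langle S^{-2},dZ\rangle+k\int_0^t\operatorname{tr}(S^{-2}\,dZ\,S^{-1}dZ). \tag{15}
$$
This is a stochastic form of a known convexity inequality for nonlocal derivatives; compare [Z].

Suppose first that $\ell\in C^1[0,T]$. For continuous $\phi$,
$$
(\ell*\phi)'(t)=\ell(t)\phi_t+\int_0^t\big(-\ell'(t-u)\big)(\phi_t-\phi_u)\,du.
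$$
The function $F$ is convex, $\nabla F(S)=-S^{-2}$, and $\langle\nabla F(S),S\rangle=-F(S)$. Since $-\ell'\ge0$, it follows that
$$
\langle\nabla F(S_t),(\ell*S)'(t)\rangle\ge(\ell*F)'(t)-2\ell(t)F_t.
$$
Apply Itô's formula with $dS=k\,dZ-k(\ell*S)'dt$, and discard $\ell*F\ge0$. This gives (15).

For general $\ell$, put $\ell^\eta=\ell(\cdot+\eta)$ and solve $S^\eta/k+\ell^\eta*S^\eta=Z$ pathwise. Since $\ell^\eta\to\ell$ in $L^1[0,T]$, we have $S^\eta\to S$ uniformly, almost surely. The preceding argument applies to $S^\eta$ up to the minimum of $\tau\wedge T$ and the first time its least eigenvalue reaches $1/(2n)$. Because $S\succeq I/n$ up to $\tau$, this minimum equals $\tau\wedge T$ for all small $\eta$, almost surely. The stopped integrands are bounded. Dominated convergence for ordinary and stochastic integrals proves (15).

By (7), $dZ\,S^{-1}dZ=\big((d+1)a_2+\operatorname{tr}(S^{-1}a_2)S\big)dt$. Since $S^{-2}\preceq F(S)S^{-1}$, the last term of (15) is at most
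$$k(d+2)\int_0^tF_u\operatorname{tr}(S_u^{-1}a_2)\,du.$$
This is cancelled exactly by the contribution of $\lambda$ to $-\int\langle S^{-2},dZ\rangle$. The contribution of $G_{22}$ is nonpositive. That of $N^S$, stopped at $\tau$, is a martingale. So $\varphi(t)=\mathbb E_cF_{t\wedge\tau}$ satisfies
$$
\varphi(t)\le F_0+2kn^2|m|\int_0^T\mathbb E_c|y_u|\,du+2k\int_0^t\big(\ell(u)+|M_{22}|\big)\varphi(u)\,du.
$$
Gronwall's lemma and (13) give $\limsup_c\mathbb P_c(\tau\le T)\le C_0/n$, with $C_0$ independent of $n$.

On $\{\tau>T\}$ we have $S\succeq I/n$ throughout $[0,T]$. Thus, with $T_1=T$,
$$
\mu\ge(d-1)\frac{1-C_0/n}{1+n\varepsilon}.
$$
Insert this in (14), let $\varepsilon\to0$, and then let $n\to\infty$. In the original coordinates we obtain
$$e^\top(G(t)-G(s))e\ge(d-1)k(t-s)\,e^\top ae.$$
By homogeneity, density and continuity, this holds for all $e$ and $0\le s<t\le T$. This proves (5). ∎

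## 4. Proof of Theorem 1: sufficiency

We use a splitting scheme in the spirit of [A, AAS], but applied to the equation convolved with $L$. We need one classical fact [CFMT, Thms 2.4 and 2.6]: the Wishart SDE with constant drift at least $(d-1)Q^\top Q$ has positive semidefinite weak solutions from all positive semidefinite initial values, and they form a Markov family.

Assume (5), and put $\Gamma(t)=G(t)-(d-1)kta$. Let $t_j=jT/n$ and $\ell_j=\int_{t_j}^{t_{j+1}}\ell$, with $n$ so large that $k\ell_0\le1$.

Define a process $Y=Y^n$ with $Y_0=g(0)=k\Gamma(0)$ as follows. Between grid points, $dY=k\,dZ$, where $Z=Z^n$ is continuous, $Z_0=0$, and
$$
dZ=\big((d-1)ka+MY+YM^\top\big)dt+\sqrt Y\,dW\,Q+Q^\top dW^\top\sqrt Y.
$$
This is a Wishart SDE with volatility matrix $kQ$ and constant drift $(d-1)k^2a$. At $t_j$, $j\ge1$, set
$$
Y_{t_j}=(1-k\ell_0)Y_{t_j-}+k\sum_{i=1}^{j-1}(\ell_{j-1-i}-\ell_{j-i})Y_{t_i-}+k\big(\Gamma(t_j)-\Gamma(t_{j-1})\big).
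$$
Every term is positive semidefinite. By induction, $Y$ is well defined and $Y\succeq0$.

Let $\bar Y=Y_{t_i-}$ on $[t_{i-1},t_i)$, so that $(\ell*\bar Y)(t_j)=\sum_{i=1}^j\ell_{j-i}Y_{t_i-}$. Summing the increments gives
$$
Y_t/k+(\ell*\bar Y)(t_j)=\Gamma(t_j)+Z_t,\qquad t_j\le t<t_{j+1}. \tag{16}
$$

Choose $\theta$ with $k\int_0^Te^{-\theta s}\ell(s)ds\le1/4$. For large $n$ we then have $k\sum_{i<n}e^{-\theta t_i}\ell_i\le1/2$. Estimating (16) in the norm $\sup_{s\le t}e^{-\theta s}|Y_s|$ gives
$$\sup_{s\le t}|Y_s|\le C\big(1+\sup_{s\le t}|Z_s|\big).$$
By localization, BDG and Gronwall's lemma, uniformly in $n$,
$$
\mathbb E\sup_{t\le T}|Y_t|^4\le C,\qquad\mathbb E|Z_t-Z_s|^4\le C|t-s|^2.
$$

The modulus of continuity of $\ell*\bar Y$ at scale $\delta$ is at most $2\sup|Y|\int_0^\delta\ell$. Hence $(Z^n,\ell*\bar Y^n)$ is tight in $C[0,T]$. By (16), the uniform distance from $Y^n$ to the continuous process $k(\Gamma+Z^n-\ell*\bar Y^n)$ tends to zero in probability.

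Along a subsequence, $(Y^n,\bar Y^n,Z^n)$ therefore converges in law to a continuous limit $(\Sigma,\Sigma,Z)$. It satisfies $\Sigma\succeq0$ and $L*\Sigma=\Gamma+Z$.

The moment bounds let the martingale identities pass to the limit. Thus
$$N=Z-\int\big((d-1)ka+M\Sigma+\Sigma M^\top\big)dt$$
is a continuous martingale with covariations (7). By the martingale representation theorem, it has the form in (1) on an extension of the probability space. Finally,
$$L*(\Sigma-g)=\int(M\Sigma+\Sigma M^\top)dt+N.$$
Convolving with $K$ and differentiating gives (1). ∎

## 5. Proof of Theorem 2

**(a)** We combine the convolution identity of [AD] with a standard duality argument; compare [KM]. Write $\psi_t=\psi(T-t)$ and
$$
h_t=f(\psi_t)-\psi_tM-M^\top\psi_t=2\psi_ta\psi_t+\tfrac{\gamma(1-\gamma)}2\pi_t^*\pi_t^{*\top}.
$$
Pair (1) with $f(\psi_t)$ and integrate over $[0,T]$. Since $\int_s^Tf(\psi_t)K(t-s)dt=\psi_s$, the stochastic Fubini theorem gives
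$$
\int_0^T\langle h_t,\Sigma_t\rangle dt-\int_0^T\langle\psi_t,dN_t\rangle=\Phi(T). \tag{17}
$$

Let $\Lambda=\gamma\int\pi^{*\top}\sqrt\Sigma\,dB+\int\langle\psi_t,dN_t\rangle$. It has the form in Lemma 4, with $A=\gamma\rho\pi^{*\top}+2Q\psi_t$ and $p=\gamma\sqrt{1-|\rho|^2}\,\pi^*$. So $\mathbb P^*=\mathcal E(\Lambda)_T\cdot\mathbb P$ is a probability measure. Using $2\psi_tQ^\top\rho=(1-\gamma)\pi^*-v$, we find
$$
d[B,\Lambda]=\sqrt\Sigma(\pi^*-v)\,dt,
$$
$$
\tfrac12d[\Lambda]=\Big((\gamma-\tfrac{\gamma^2}2)\pi^{*\top}\Sigma\pi^*-\gamma\pi^{*\top}\Sigma v+2\langle\psi_ta\psi_t,\Sigma\rangle\Big)dt.
$$
The explicit formula for wealth now shows that
$$\gamma\log(X^{\pi^*}_T/X_0)-\gamma\int_0^Tr_t\,dt-\log\mathcal E(\Lambda)_T$$
equals the left side of (17). Therefore
$$
U(X_T^{\pi^*})=\mathcal V_0(T)\,\mathcal E(\Lambda)_T. \tag{18}
$$

Under $\mathbb P^*$, the process $B^*=B-\int\sqrt\Sigma(\pi^*-v)dt$ is a Brownian motion. For any strategy $\pi$, Itô's formula gives
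$$
R:=X^\pi/X^{\pi^*}=\mathcal E\Big(\int(\pi-\pi^*)^\top\sqrt\Sigma\,dB^*\Big).
$$
So $\mathbb E^*R_T\le1$. Since $\gamma\mathcal V_0>0$ and $U(z)\le1/\gamma+z-1$,
$$
\mathbb E\,U(X_T^\pi)=\gamma\mathcal V_0(T)\,\mathbb E^*U(R_T)\le\mathcal V_0(T).
$$
By strict concavity, equality holds exactly when $R_T=1$ a.s. For the supermartingale $R$ this means $R\equiv1$, that is, $\Sigma(\pi-\pi^*)=0$ a.e.

**(b)** Put $\tilde M=M+qQ^\top\rho v^\top$ and $\tilde a=Q^\top(I+q\rho\rho^\top)Q$. Since $q>-1$, we have $\tilde a\succeq0$. Also
$$f(x)=f(0)+x\tilde M+\tilde M^\top x+2x\tilde ax,\qquad f(0)=\tfrac q2vv^\top.$$
Consequently
$$
f(x)-f(y)=A^\top(x-y)+(x-y)A,\qquad A=\tilde M+\tilde a(x+y). \tag{19}
$$
By (19) with $y=0$ and Lemma 6, $\psi\succeq0$ if $\gamma>0$, and $\psi\preceq0$ if $\gamma<0$.

Let $\chi$ be the global solution of the linear equation $\chi=K*(f(0)+\chi\tilde M+\tilde M^\top\chi)$. Lemma 6 with forcing $2\psi\tilde a\psi$ gives $\psi\succeq\chi$. For $\gamma<0$ we thus have $\chi\preceq\psi\preceq0$, which excludes blow-up.

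**(c)** For $t<T_{\max}\le T$, follow the optimal strategy for horizon $t$ and then hold only the bank account. This gives
$$\mathcal V(T)\ge U(X_0)\exp\Big(\gamma\int_0^Tr_s\,ds+\Phi(t)\Big).$$
It suffices to show that $\Phi$ is unbounded above on $[0,T_{\max})$.

Let $d\ge2$. By Theorem 1, $k<\infty$ and $G$ is nondecreasing. Then $g=K*dG$, where the positive semidefinite measure $dG$ includes the atom $g(0)/k$ at zero. Since $\psi\succeq0$,
$$
\Phi(t)=\int_{[0,t]}\langle\psi(t-s),dG(s)\rangle\ge\langle\psi(t),g(0)\rangle/k.
$$
The right side is unbounded, because $\psi$ is unbounded and $g(0)\succ0$.

Let $d=1$. Cauchy–Schwarz in (3) gives $\psi(t)^2\le C+C\int_0^t\psi^4$. If $\int_0^{T_{\max}}\psi^2$ were finite, Gronwall's lemma would make $\psi$ bounded. So this integral is infinite.

Since $\tilde a>0$, we have $f(x)\ge\eta x^2-C$ for some $\eta>0$. Choose $\delta\in(0,T_{\max})$ with $g\ge g(0)/2$ on $[0,\delta]$. As $\psi$ is bounded on $[0,T_{\max}-\delta]$,
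$$\Phi(t)\ge\tfrac12\eta g(0)\int_{t-\delta}^t\psi^2-C\to\infty\qquad(t\uparrow T_{\max}).$$

**(d)** Suppose $P\succeq0$ and $f(P)\preceq\ell(\infty)P$. Apply (19) and Lemma 6 to $P-\psi$, with initial value $P$ and forcing $-f(P)$. This gives $0\preceq\psi\preceq P$, so $T_{\max}=\infty$.

Conversely, suppose that $Q$ is invertible and $T_{\max}=\infty$. The delayed function $\psi^s(t)=\psi((t-s)^+)$ solves
$$\psi^s=K*\big(f(\psi^s)-f(0)1_{[0,s]}\big).$$
By (19) and Lemma 6, $\psi\succeq\psi^s$. So $\psi$ is nondecreasing.

Put $z=\operatorname{tr}\psi$. Since $\tilde a\succ0$, (9) gives, for some $\eta>0$,
$$z=K_1*(z+\operatorname{tr}f(\psi))\ge\eta K_1*z^2-C.$$
Hence $z(t+\delta)\ge\eta K_1(1)\,\delta\,z(t)^2-C$ for $0<\delta\le1$. Once $z(t)$ is large, $z$ therefore doubles within time $3/(\eta K_1(1)z(t))$. Iterating would give blow-up in finite time.

So $\psi$ increases to a finite limit $P\succeq0$. Divide the identity $(L*\psi)(t)=\int_0^tf(\psi)$ by $t$ and let $t\to\infty$. This gives $\ell(\infty)P=f(P)$. ∎

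## 6. Proof of Theorem 3

Constants in this section do not depend on $\sigma\le1$.

As long as $\sigma|\psi|\le1$, we have $|f(\psi)|\le C(1+|\psi|)$, and hence $|\psi|\le C'$ by the Volterra–Gronwall inequality. For small $\sigma$ it follows that $T<T_{\max}$, and that $\psi$, $\pi^*$ and $h$ are bounded on $[0,T]$ uniformly in $\sigma$.

**Reduction to one error term.** Put $Y^-=Y^+-Y$ and $\Xi=\int_0^T\langle h_t,Y_t^-\rangle dt$. Since $|Y^+|\le|Y|$, the proof of Lemma 4 applies to the truncated model, so $\mathbb P^*$ is again a probability measure. Identity (17) holds with $Y$ in place of $\Sigma$. Hence (18) acquires the factor $e^\Xi$, and
$$
\mathbb E\,U(X_T^\pi)=\gamma\mathcal V_0\,\mathbb E^*\big[e^\Xi U(R_T)\big].
$$
Maximizing over $z>0$ shows that $e^\Xi U(z)\le z+\frac{1-\gamma}\gamma e^{\Xi/(1-\gamma)}$. Therefore
$$
\mathcal V_0\,\mathbb E^*e^\Xi=\mathbb E\,U(X_T^{\pi^*})\le\mathcal V\le\mathcal V_0\big(\gamma+(1-\gamma)\mathbb E^*e^{\Xi/(1-\gamma)}\big).
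$$
Since $h$ is bounded, Jensen's inequality in time reduces the theorem to the following estimate. For each fixed $\lambda>0$ and all small $\sigma$,
$$
\sup_{t\le T}\mathbb E^*e^{\lambda|Y_t^-|}\le1+Ce^{-\kappa/\sigma^2}. \tag{20}
$$

**The noiseless path is positive definite.** Let $Y^0=g+K*(MY^0+Y^0M^\top)$. Choose $c,\eta_0>0$ with $M+M^\top+cI\succeq0$ and $\Sigma_0\succeq\eta_0I$. The function $\phi(t)=\eta_0(1-c\int_0^tK_c)$ is strictly positive and solves $\phi=\eta_0-cK*\phi$.

Apply Lemma 6 to $Y^0-\phi I$, whose forcing is $b+\phi(M+M^\top+cI)\succeq0$. This gives $Y^0\succeq\eta I$ on $[0,T]$, where $\eta=\phi(T)>0$.

Put $\Delta=Y-Y^0$. Since $|Y^-|$ is the distance from $Y$ to the positive semidefinite cone,
$$|Y^-|\le|\Delta|\,1_{|\Delta|\ge\eta}.$$

**Tails of $\Delta$.** Under $\mathbb P^*$ we have $\Delta=K*(\beta\,dt+dN^*)$, where $|\beta|\le C(\sigma+|\Delta|)$ and the covariation densities of $N^*$ are bounded by $C\sigma^2(1+|\Delta|)$. The BDG constant in $L^p$ for continuous martingales is $O(\sqrt p)$. So for $p\ge2$, the function $u(t)=\|\Delta_t\|_{L^p(\mathbb P^*)}^2$ satisfies
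$$
u\le C\sigma^2+CK^2*u+Cp\sigma^2K^2*(1+\sqrt u)\le C(p\sigma^2+p^2\sigma^4)+CK^2*u,
$$
with constants independent of $p$. Thus $\|\Delta_t\|_p\le C(\sigma\sqrt p+\sigma^2p)$.

For $s\ge\eta$ take $p=\theta s/\sigma^2$. Fix $\theta>0$ so small that the last bound is at most $s/e$ for all $s\ge\eta$. For small $\sigma$ we have $p\ge2$, and Markov's inequality gives
$$
\mathbb P^*(|\Delta_t|\ge s)\le e^{-\theta s/\sigma^2},\qquad s\ge\eta.
$$
Integrating this tail, with $\sigma^2\le\theta/(2\lambda)$, proves (20) with $\kappa=\theta\eta$. ∎
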